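# Efficient estimation for fully and partially observed Markov processes via characteristic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical likelihood estimator of Chen, Peng and Yu needs only the conditional characteristic function of a Markov process, but it is inefficient and requires the whole state to be observed. We remove both limitations. For an observed state, we give an empirical likelihood estimator that attains the Cramér–Rao bound with no mixing rate, no ridge parameter and no restriction on the growth of the number of frequencies. For latent states, we prove that any partial observation of a regular ergodic Markov model is locally asymptotically normal at almost every parameter value, and at every value where the transition density is positive. Exceptional values can occur. Under summable mixing, an estimator based on characteristic functions is efficient wherever local asymptotic normality holds. All conditions are verified for the Heston model with unobserved volatility.

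## 1. Introduction

Consider a stationary Markov process in $R^d$ whose law depends on a parameter $\theta$ in an open set $\Theta\subset R^p$, such as a solution of
$$dX(s)=\mu(X(s);\theta)\,ds+\sigma(X(s);\theta)\,dL_\theta(s)\tag{1.1}$$
driven by a Lévy process. Fix $\delta>0$ and put $X_t=X(t\delta)$. We study two sampling schemes: (i) the states $X_t$ are observed; (ii) only $Y_t=\chi(X_t)\in R^{d'}$ is observed, where $\chi$ is a known measurable map. The second scheme covers stochastic volatility and hidden Markov models. The likelihood is rarely explicit in either scheme, whereas the conditional characteristic function (CCF) is tractable for affine processes (Duffie, Pan and Singleton [11]).

For scheme (i), Chen, Peng and Yu [7] integrated local empirical likelihood (EL) ratios over a compact set of frequencies; see Liu and Nishiyama [24] for an earlier EL proposal. Theorem 1 of [7] gives a normal limit with a sandwich covariance under exponential mixing. Feuerverger and McDunnough [13] and Singleton [26] showed that optimally weighted finite grids of frequencies come arbitrarily close to the Cramér–Rao bound. There the grid is refined after the sample size has gone to infinity, as also in Zabolotnii [29]. Carrasco, Chernov, Florens and Ghysels [5] reached the bound with a continuum of moment conditions. They need mixing conditions and a ridge parameter that decreases slowly enough. Carrasco and Florens [6] characterized the efficient families of moment conditions for Markov data.

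Scheme (ii) was left as an open problem in [7]. Estimators based on the joint characteristic function of blocks were studied by Feuerverger [12], Jiang and Knight [21] and in [5], but a fixed block length generally loses information. Even the efficiency bound is an issue here. Local asymptotic normality (LAN) and normality of the maximum likelihood estimator are known for finitely many hidden states (Bickel and Ritov [2]; Bickel, Ritov and Rydén [3]). The likelihood theory extends to hidden chains with transition densities bounded above and below (Jensen and Petersen [20]; Douc, Moulines and Rydén [10]). Douc [8] records the non-compact case as open, and consistency in that case was proved in [9]. For other approaches, see Fuh [14], together with Jensen [19], and Huang, Li and Yao [18]. The latter compute the likelihood by Fourier recursions and impose stability and regularity conditions on the latent process and the filtered likelihood.

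We prove three results. Theorem 1 replaces the sandwich covariance of [7] by the inverse Fisher information. Compared with [5], it needs neither a mixing rate nor a ridge. Theorem 2 establishes LAN in scheme (ii) without compactness, minorization or any assumption on the filter. Theorem 3 gives an efficient estimator in scheme (ii) that uses finitely many values of the characteristic function and its gradient.

Several ingredients are borrowed. The optimal weights are those of Godambe and Heyde [16] and of [26]. The one-step correction of a discretized estimator is Le Cam's; see van der Vaart [28], Section 5.7. Revealing hidden states to obtain bounds goes back to Birch's [4] work on entropy rates. Preservation of LAN under loss of information was studied by Le Cam and Yang [23], and our positivity condition is a form of the nondegeneracy of Tong and van Handel [27].

Unlike [7], we assume a transition density with finite Fisher information, which gives the bound its meaning. This density is never evaluated. We do not treat the specification test of [7], and we make no claim about the maximum likelihood estimator itself.

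Sections 2 and 3 deal with the two schemes, and Section 4 with the Heston model. The conditions and proofs are collected in the Appendix.

## 2. Parameter estimation

Suppose that $X_0,\dots,X_n$ are observed, and let $\theta_0$ be the true parameter. Write
$$\psi(u,x;\theta)=E_\theta(e^{iu^TX_1}\mid X_0=x).$$
Let $s_\theta(x,x')$ be the score of the transition density and $I(\theta)=\operatorname{Var}_\theta s_\theta(X_0,X_1)$. The Moore–Penrose inverse of a matrix $A$ is denoted by $A^{-}$.

Choose non-random finite sets $U_n\subset R^d$ such that
$$\operatorname{dist}(u,\,U_n\cup-U_n)\to0\qquad\text{for every }u\in R^d.\tag{2.1}$$
The sets need not be nested, and they may grow at any speed. Let $\phi_n(x)$ be the vector with entries $\cos u^Tx$ and $\sin u^Tx$, $u\in U_n$. Let $m_n(x;\theta)$ and $C_n(x;\theta)$ be the mean and covariance of $\phi_n(X_1)$ given $X_0=x$. They are explicit in $\psi(u,x;\theta)$ and $\psi(u\pm u',x;\theta)$ for $u,u'\in U_n$. Let $D_n=\partial m_n/\partial\theta^T$, a derivative that exists in mean square under our conditions. The weighted residuals are
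$$g_t(\theta)=D_n^T(X_{t-1};\theta)\,C_n^{-}(X_{t-1};\theta)\,\{\phi_n(X_t)-m_n(X_{t-1};\theta)\}.\tag{2.2}$$

We first construct a preliminary estimator. Let $K_j$ be the union of the closed dyadic cubes of side $2^{-j}$ contained in $\Theta\cap[-j,j]^p$, and let $j(\theta)=\min\{j\ge1:\theta\in K_j\}$. Put $\Theta_n=\Theta\cap2^{-l}Z^p$ with $l=\lceil\frac12\log_2n\rceil$. For a probability measure $\pi$ with support $R^d$, define
$$\rho_n(\theta)=\frac1n\sum_{t=1}^n\int|e^{iu^TX_t}-\psi(u,X_{t-1};\theta)|^2\,\pi(du)$$
and, breaking ties in a fixed order,
$$\bar\theta_n=\arg\min_{\theta\in\Theta_n}\{\rho_n(\theta)+n^{-1/4}j(\theta)\}.\tag{2.3}$$
The penalty takes the place of a compactness assumption.

**Lemma 1.** *If Conditions C1–C3 of the Appendix hold, then $\bar\theta_n-\theta_0=O_p(n^{-1/2})$.*

Put $\hat I_n=n^{-1}\sum_t g_t(\bar\theta_n)g_t(\bar\theta_n)^T$ and linearize the residuals as $z_t(\theta)=g_t(\bar\theta_n)-\hat I_n(\theta-\bar\theta_n)$. The log-EL ratio is
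$$\ell_n(\theta)=-2\log\max\Big\{\prod_{t=1}^n nw_t:\ w_t\ge0,\ \sum_tw_t=1,\ \sum_tw_tz_t(\theta)=0\Big\}.$$
It takes its minimum value, zero, at
$$\hat\theta_n=\bar\theta_n+\hat I_n^{-}\,\frac1n\sum_{t=1}^ng_t(\bar\theta_n).$$

**Theorem 1.** *Assume C1–C3 and (2.1). Put $I=I(\theta_0)$ and $\Delta_n^X=n^{-1/2}\sum_{t=1}^ns_{\theta_0}(X_{t-1},X_t)$. Then*
$$\sqrt n(\hat\theta_n-\theta_0)=I^{-1}\Delta_n^X+o_p(1)\ \xrightarrow{d}\ N(0,I^{-1}).$$
*Moreover, uniformly for bounded $h$,*
$$\ell_n(\theta_0+h/\sqrt n)=(\Delta_n^X-Ih)^TI^{-1}(\Delta_n^X-Ih)+o_p(1).$$
*In particular, $\ell_n(\theta_0)\xrightarrow{d}\chi^2_p$.*

The first expansion characterizes efficiency in the sense of Hájek's convolution theorem. No ridge is needed because (2.2) is an exact orthogonal projection of the score. Its variance is therefore at most $I(\theta)$, however ill-conditioned $C_n$ may be.

Condition (2.1) cannot be weakened. If it fails, then along a subsequence $U_n\cup-U_n$ misses a closed ball $B$ with $0\notin B$. Take a real Schwartz function $\zeta\ne0$ whose Fourier transform is supported in $B\cup-B$, and let $f_0$ be a product of Cauchy densities. For small $|\theta|$, independent observations with density $f_0+\theta\zeta$ satisfy C1–C3. Yet $D_n\equiv0$ and $\ell_n\equiv0$ along the subsequence.

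The same construction shows that the gain over [7] can be arbitrarily large. Choose $B\cup-B$ outside the compact frequency set used there. Consider $f_0+\theta(\zeta+\eta\zeta_1)$, where $\zeta_1$ is the Laplacian of the standard normal density. The criterion of [7] depends on $\theta$ only through $\eta\theta$, so its limiting variance at $\theta_0=0$ is proportional to $\eta^{-2}$. In contrast, $I(0)^{-1}$ stays bounded as $\eta\to0$.

## 3. Estimation with latent variables

Suppose now that only $Y_1,\dots,Y_n$ are observed. Let $S_n(\theta)$ and $I_n(\theta)$ be their score and Fisher information. Let $\Lambda_n(\theta')$ be their likelihood ratio of $\theta'$ to $\theta$. Call $\theta_n=\theta+h_n/\sqrt n$, with non-random $h_n\to h$, a *local sequence*. The observed model is LAN at $\theta$ if there are a matrix $J'$ and functions $\Delta_n$ of the data such that, under $P_\theta$ and for every local sequence,
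$$\log\Lambda_n(\theta_n)=h^T\Delta_n-\tfrac12h^TJ'h+o_p(1),\qquad\Delta_n\xrightarrow{d}N(0,J').\tag{3.1}$$

Let $A_L(\theta)$ be the expected Fisher information of $(Y_1,\dots,Y_{L-1},X_L)$ given $X_0$.

**Theorem 2.** *Assume C1 and C2. Then $J(\theta)=\lim_LA_L(\theta)/L$ exists for every $\theta$, and the following hold.*

*(i) If the observed model is LAN at $\theta$, then $J'=J(\theta)=\lim_n I_n(\theta)/n$ and $\Delta_n=n^{-1/2}S_n(\theta)+o_p(1)$.*

*(ii) The set of $\theta$ at which LAN fails has Lebesgue measure zero and is of the first Baire category.*

*(iii) LAN holds at every $\theta$ for which the transition density is positive almost everywhere with respect to the product of two copies of the stationary law.*

The exceptional set in (ii) can be nonempty. The following example is of a type familiar in filtering (cf. Kaijser [22]). Let $e_t,e'_t$, $t\in Z$, be independent signs with mean $\theta\in(-1,1)$. Put $X_t=(e_{t-1},e_t,e_t')$ and $Y_t=(e_{t-1}e_t,e_t')$. Conditions C1, C2, C4 and C5 hold. The data determine $e_0,\dots,e_n$ up to a common sign, so at $\theta=0$
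$$\log\Lambda_n(h/\sqrt n)=\frac h{\sqrt n}\sum_te_t'-h^2+\log\cosh\Big(\frac h{\sqrt n}\sum_te_t\Big)+o_p(1).$$
This is not of the form (3.1).

We turn to estimation. For a frequency $\tau=(u_1,\dots,u_r)\in(R^{d'})^r$ of length $r\le n$, let
$$\hat\varphi_n(\tau)=\frac1{n-r+1}\sum_{t=0}^{n-r}\exp\Big(i\sum_{j=1}^ru_j^TY_{t+j}\Big),\qquad\varphi(\tau;\theta)=E_\theta\hat\varphi_n(\tau).$$
For an affine process and linear $\chi$, one obtains $\varphi$ by iterating the CCF. Choose non-random finite sets $\mathcal T_n$ of such frequencies, subject only to
$$\operatorname{dist}\big(\tau,\ (\mathcal T_n\cup-\mathcal T_n)\cap(R^{d'})^r\big)\to0\qquad\text{for all }r\text{ and all }\tau\in(R^{d'})^r.\tag{3.2}$$

Let $T_n$ collect the real and imaginary parts of $\hat\varphi_n(\tau)$, $\tau\in\mathcal T_n$. Put $M_n=E_\theta T_n$, $\dot M_n=\partial M_n/\partial\theta^T$ and $\Omega_n=n\operatorname{Var}_\theta T_n$. Each is a finite expression in $\varphi$ or its gradient. Define
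$$G_n(\theta)=\sqrt n\,\dot M_n^T\Omega_n^{-}(T_n-M_n),\qquad J_n(\theta)=\dot M_n^T\Omega_n^{-}\dot M_n.$$

For the preliminary estimator, list all rational frequencies as $\tau_1,\tau_2,\dots$, with $\tau_k$ of length at most $k$. Define $\bar\theta_n$ by (2.3), now with
$$\rho_n(\theta)=\sum_{k\le\log n}2^{-k}|\hat\varphi_n(\tau_k)-\varphi(\tau_k;\theta)|.$$

**Lemma 2.** *If C1, C2, C4 and C5 hold, then $\bar\theta_n-\theta_0=O_p(n^{-1/2})$.*

The final estimator is
$$\tilde\theta_n=\bar\theta_n+n^{-1/2}J_n^{-}(\bar\theta_n)G_n(\bar\theta_n).$$

**Theorem 3.** *Assume C1, C2, C4, C5 and (3.2), and suppose that the observed model is LAN at $\theta_0$. Then $J=J(\theta_0)$ is nonsingular, $J_n(\bar\theta_n)\to J$ in probability, and*
$$\sqrt n(\tilde\theta_n-\theta_0)=J^{-1}n^{-1/2}S_n(\theta_0)+o_p(1)\ \xrightarrow{d}\ N(0,J^{-1}).$$

By Theorem 2, the LAN hypothesis is automatic for almost every $\theta_0$, and for every $\theta_0$ when the transition density is positive. The lags and the number of frequencies may grow as slowly or as quickly as (3.2) and $r\le n$ allow.

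## 4. A case study

Consider the model of Heston [17] with a constant drift for the log-price $H$:
$$dH=\beta\,ds+\sigma\sqrt V\,(\varrho\,dB+\sqrt{1-\varrho^2}\,dB'),\qquad dV=(a-\kappa V)\,ds+\sqrt V\,dB.$$
Here $B,B'$ are independent Brownian motions, $V$ is stationary, and $\sigma^2V$ is the spot variance. The parameter is $\theta=(\beta,\sigma,\varrho,a,\kappa)$, with $\sigma,\kappa>0$, $|\varrho|<1$ and the strict Feller condition $a>1/2$. We observe the returns $Y_t=H(t\delta)-H((t-1)\delta)$ and take $X_t=(Y_t,V(t\delta))$.

**Corollary.** *The conclusions of Theorem 3 hold at every such $\theta$.*

*Proof.* The generator of $V$ has spectral gap $\kappa$; see Genon-Catalot, Jeantheau and Larédo [15]. Hence $\alpha_\theta(k)\le e^{-\kappa\delta(k-1)}$, which gives C1 and C5.

Put $\bar V=\int_0^\delta V\,ds$. Given the path of $V$, the return $Y_1$ is normal with mean $\beta\delta+\sigma\varrho\{V(\delta)-V(0)-a\delta+\kappa\bar V\}$ and variance $\sigma^2(1-\varrho^2)\bar V$. Since $V$ has a positive transition density, so does $X$.

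The process $V$ never hits zero. By Girsanov's theorem, $(V|_{[-\delta,\delta]},Y_0,Y_1)$ therefore has a positive density, smooth in $\theta$, with respect to its law at a fixed parameter. Its Fisher information is a combination, with smooth coefficients, of the information of the stationary Gamma$(2a,2\kappa)$ law, the moments $EV^{\pm1}$, and terms $E(P/\bar V)$, where $P$ is a quadratic polynomial in $V(\delta)-V(0)$ and $\bar V$.

All positive moments of $V$ are locally bounded in $\theta$. Because $2a>1$, so is $EV^{-1-\epsilon}$ for small $\epsilon$, and then so is $E\bar V^{-1-\epsilon}$ by Jensen's inequality. By uniform integrability, the information is finite and continuous. Smooth positive densities with continuous information form a regular family, by [28], Lemma 7.6, and Scheffé's lemma. Lemma A.1(a) below now gives C2.

Finally, let $v=a/\kappa$ and $\tilde Y_t=Y_t-\beta\delta$. Then $EY_1=\beta\delta$ and $E\tilde Y_1^2=\sigma^2v\delta$. Let $N(s)=\{H(s)-H(0)-\beta s\}/\sigma$ and $y_i(s)=E[N(s)^i\{V(s)-v\}]$. Itô's formula gives
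$$y_1'=-\kappa y_1+\varrho v,\qquad y_2'=-\kappa y_2+v/(2\kappa)+2\varrho y_1,\qquad y_1(0)=y_2(0)=0.$$
It follows that, for $k\ge2$,
$$\operatorname{Cov}(\tilde Y_1,\tilde Y_k^2)=\sigma^3\varrho v\,c_1e^{-\kappa\delta k},\qquad\operatorname{Cov}(\tilde Y_1^2,\tilde Y_k^2)=\sigma^4v(c_2+c_3\varrho^2)e^{-\kappa\delta k},$$
where the $c_i$ are smooth positive functions of $\kappa$. These moments determine in turn $\beta$, $\sigma^2v$, $\kappa$, $\sigma\varrho$ and $\sigma^2$. So $\theta$ is a smooth function of moments of $(Y_1,Y_2,Y_3)$. The gradient of each moment is a covariance with $S_3$, so $I_3$ is nonsingular and C4 holds. Theorems 2(iii) and 3 now apply. ∎

## Appendix

A family of densities $p_\theta$ is called *regular* if there are scores $\dot l_\theta$ such that
$$\big\|\sqrt{p_{\theta+h}}-\sqrt{p_\theta}-\tfrac12h^T\dot l_\theta\sqrt{p_\theta}\big\|_{L^2}=o(|h|)$$
at every $\theta$, and $\theta\mapsto\dot l_\theta\sqrt{p_\theta}$ is continuous in $L^2$. We use five conditions.

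**C1.** Under each $P_\theta$, $\{X_t\}_{t\in Z}$ is a stationary Markov chain that is ergodic and aperiodic, in the sense that every positive power of the shift is ergodic.

**C2 (Regularity).** The chain has a transition density $q_\theta(x,x')$ and a stationary density $f_\theta$ with respect to a fixed $\sigma$-finite measure $\nu$. The densities $f_\theta(x)q_\theta(x,x')$ of $(X_0,X_1)$ form a regular family.

**C3 (Identification, observed state).** The map $\theta\mapsto\psi(u,x;\theta)$ is continuous. For $\theta\ne\theta_0$, we have $\psi(\cdot,X_0;\theta)\ne\psi(\cdot,X_0;\theta_0)$ with positive $P_{\theta_0}$-probability. The matrix $I(\theta_0)$ is nonsingular.

**C4 (Identification, latent state).** No $\theta\ne\theta_0$ gives $\{Y_t\}$ the same law as $\theta_0$, and $I_r(\theta_0)$ is nonsingular for some $r$.

**C5 (Mixing).** For $\theta$ near $\theta_0$, the strong mixing coefficients of $\{X_t\}$ satisfy $\alpha_\theta(k)\le\alpha(k)$, where $\sum_k\alpha(k)<\infty$.

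Condition C2 concerns two consecutive complete states and involves first derivatives only. Condition C5 is used only in Lemma 2 and Theorem 3. It enters through the inequality $|\operatorname{Cov}(\xi,\xi')|\le4\alpha(k)\|\xi\|_\infty\|\xi'\|_\infty$ for variables separated by $k$ steps.

We may take $\nu$ to be a probability measure. Densities of the $Y_t$ then refer to its image under $\chi$. Write $\|\cdot\|_\theta$ for the norm of $L^2(P_\theta)$ and $\mathcal Y_n=\sigma(Y_1,\dots,Y_n)$.

For laws that are continuous in total variation, call a family $\xi_\theta$ of random vectors *continuous* if, for each $\theta$ and $\epsilon>0$, some bounded $b$ satisfies $\|\xi_{\theta'}-b\|_{\theta'}<\epsilon$ for all $\theta'$ near $\theta$. By the triangle inequality, this is equivalent to $L^2$-continuity of $\xi_\theta\sqrt{p_\theta}$, and it is preserved by sums. If $\theta_n\to\theta$ and $b_n\to b$ boundedly in $P_\theta$-probability, a continuous family satisfies
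$$\|\xi_{\theta_n}-b_n\|_{\theta_n}\to\|\xi_\theta-b\|_\theta,\qquad E_{\theta_n}(b_n\xi_{\theta_n}^T)\to E_\theta(b\xi_\theta^T).\tag{A.1}$$

Let $s^0_\theta$ be the score of $X_0$. We define $s_\theta$ as the score of $(X_0,X_1)$ minus $s^0_\theta(X_0)$. By part (a) of the next lemma, $s_\theta^0$ exists and $E_\theta(s_\theta\mid X_0)=0$.

**Lemma A.1.** *(a) The laws of a statistic in a regular family form a regular family. Its score is the conditional expectation of the original score.*

*(b) Let $(X_0,Z)$ have regular densities with respect to a product measure, with score $s^0_\theta+w_\theta$. Let $u_\theta(x)\in L^2$ be the square root of the conditional density of $Z$ given $X_0=x$. Then*
$$\int\big\|u_{\theta+h}(x)-u_\theta(x)-\tfrac12h^Tw_\theta(x,\cdot)u_\theta(x)\big\|^2f_\theta(x)\,\nu(dx)=o(|h|^2).\tag{A.2}$$

*(c) Under C1 and C2, the laws of $(X_0,\dots,X_n)$ are regular, with score $s^0_\theta(X_0)+\sum_{t=1}^ns_\theta(X_{t-1},X_t)$.*

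*Proof.* (a) It is standard that differentiability in quadratic mean passes to a statistic, with the stated score; see [1], Appendix A.5, or [23]. It remains to check that conditional expectation preserves continuity. As it is a contraction, it suffices to treat a fixed bounded $b$. Take bounded versions of $b'=E_\theta(b\mid\mathcal G)$ and $c=E_{\theta'}(b\mid\mathcal G)-b'$. Then
$$E_{\theta'}|c|^2=(E_{\theta'}-E_\theta)\{(b-b')^Tc\}\to0\qquad\text{as }\theta'\to\theta.$$

(b) Put $r=\sqrt{f_\theta}$, and let primes denote values at $\theta+h$. We have
$$r(u'-u)=(r'u'-ru)-(r'-r)u'.$$
Hence $u'\to u$ in measure under $f_\theta\,d\nu$. In $L^2$, the first term on the right is $\frac12h^T(s^0+w)ru+o(|h|)$. The second is $\frac12h^Ts^0ru'+o(|h|)$, and dominated convergence allows $u'$ to be replaced by $u$.

(c) Let $R$ be the root density of $(X_0,\dots,X_{n-1})$, and let $u$ be the root transition density. Then $R'u'-Ru=(R'-R)u'+R(u'-u)$. The expansion follows by induction, (A.2) and dominated convergence. The resulting score is a sum of continuous families. ∎

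We will also use the standard identity $\nabla E_\theta b=E_\theta(b\,\dot l_\theta)$ for bounded $b$.

For integers $i<j$, put
$$\mathcal G_{i,j}=\sigma(X_i,Y_{i+1},\dots,Y_{j-1},X_j),\qquad W_{i,j}=E_\theta\Big\{\sum_{t=i+1}^js_\theta(X_{t-1},X_t)\ \Big|\ \mathcal G_{i,j}\Big\}.$$
By Lemma A.1, the score on $\mathcal G_{0,L}$ is $s^0_\theta+W_{0,L}$, and $A_L(\theta)=\operatorname{Var}_\theta W_{0,L}$ is continuous in $\theta$. Let $\Lambda_n^+$ be the likelihood ratio on $\mathcal G_{0,n+1}$, which reveals the two states adjacent to the sample. Put $\Delta_n^+=n^{-1/2}W_{0,n+1}$.

**Lemma A.2.** *Assume C1 and C2, and fix $\theta$. Then $A_L/L$ converges to a matrix $J$, $\Delta_n^+\xrightarrow{d}N(0,J)$, and $|\Delta_n^+|^2$ is uniformly integrable. For every local sequence, the laws of $(X_0,\dots,X_{n+1})$ under $\theta_n$ and $\theta$ are mutually contiguous, and*
$$\log\Lambda_n^+(\theta_n)=h^T\Delta_n^+-\tfrac12h^TJh+o_p(1).\tag{A.3}$$

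*Proof.* Let $t_0<\dots<t_k$. Given its two end states, a stretch of the chain is independent of the rest. Hence $\sum_iW_{t_{i-1},t_i}$ is the conditional expectation of $\sum_{t_0<t\le t_k}s_\theta(X_{t-1},X_t)$ given $\bigvee_i\mathcal G_{t_{i-1},t_i}$. This $\sigma$-field contains $\mathcal G_{t_0,t_k}$, and the $W_{t_{i-1},t_i}$ are martingale differences. Pythagoras' theorem gives
$$\operatorname{Var}\Big(\sum_iW_{t_{i-1},t_i}-W_{t_0,t_k}\Big)=\sum_iA_{t_i-t_{i-1}}-A_{t_k-t_0}.\tag{A.4}$$
Thus $v^TA_Lv$ is subadditive for every $v$, and $A_L/L$ converges by Fekete's lemma.

For $0\le j<L$, let $\Delta_{n,L,j}=n^{-1/2}\sum W_{t,t+L}$, the sum being over $0\le t\le n+1-L$ with $t\equiv j\pmod L$. Incomplete blocks at the ends are negligible, so (A.4) gives
$$\lim_n\|\Delta_{n,L,j}-\Delta_n^+\|_\theta^2=\operatorname{tr}(A_L/L-J).\tag{A.5}$$
The central limit theorem for stationary ergodic martingale differences gives $\Delta_{n,L,0}\xrightarrow{d}N(0,A_L/L)$. Letting $L\to\infty$ yields the limit law of $\Delta_n^+$. Uniform integrability follows because the second moments converge too.

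Let $\mathcal H_{n,L}$ be generated by $\mathcal G_{0,n+1}$ and the states $X_{kL}$ with $0\le kL\le n+1$. Apart from two end factors that tend to one, its likelihood ratio is $\prod_k(1+\xi_{nk})^2$. Here $1+\xi_{nk}$ is the ratio of the root conditional densities of the $k$th block. Write $\eta_{nk}=h^TW_{(k-1)L,kL}/(2\sqrt n)$, and let $E_k$ denote expectation given the past up to time $(k-1)L$. In the notation of (A.2), $-2E_k\xi_{nk}=\|u_{\theta_n}-u_\theta\|^2(X_{(k-1)L})$. Hence (A.2) gives
$$\sum_kE(\xi_{nk}-\eta_{nk})^2\to0,\qquad\sum_kE|2E_k\xi_{nk}+E_k\eta_{nk}^2|\to0.$$
By the ergodic theorem, $\sum\xi_{nk}^2$ and $-2\sum E_k\xi_{nk}$ both tend in probability to $h^TA_Lh/(4L)$. Also $\max_k|\xi_{nk}|=o_p(1)$ and $2\sum(\xi_{nk}-E_k\xi_{nk})=h^T\Delta_{n,L,0}+o_p(1)$. By Taylor's formula, the log-likelihood ratio on $\mathcal H_{n,L}$ is
$$h^T\Delta_{n,L,0}-\tfrac12h^T(A_L/L)h+o_p(1).$$
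The case $L=1$ and Le Cam's first lemma give the contiguity. By (A.5), if $L_n\to\infty$ slowly enough, the log-likelihood ratio on $\mathcal H_{n,L_n}$ equals the right side of (A.3).

It remains to pass to the smaller $\sigma$-field $\mathcal G_{0,n+1}$. Under contiguity, a sequence of likelihood ratios $\Lambda$ is uniformly integrable. The ratio on a sub-$\sigma$-field $\mathcal G$ equals $E(\Lambda\mid\mathcal G)+o(1)$ in $L^1$, because the singular mass tends to zero. Suppose that $\Lambda$ is within $o_p(1)$ of a $\mathcal G$-measurable variable. Truncating that variable shows that $\Lambda-E(\Lambda\mid\mathcal G)\to0$ in $L^1$, so the two ratios differ by $o_p(1)$. This proves (A.3). ∎

Two devices are used in the proofs of Theorems 1 and 3. First, by contiguity, an error that can be made arbitrarily small in $P_{\theta_n}$-probability can also be made arbitrarily small in $P_{\theta_0}$-probability. Second, only boundedly many points of $\Theta_n$ lie within $O(n^{-1/2})$ of $\theta_0$. Hence an $o_p(1)$ statement valid for all local sequences also holds at a $\sqrt n$-consistent $\bar\theta_n\in\Theta_n$.

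### Proof of Lemma 1

Put $j_0=j(\theta_0)$. For large $n$ there is $\theta_n^0\in\Theta_n\cap K_{j_0}$ within $O(n^{-1/2})$ of $\theta_0$. Points with $j(\theta)<j_0$ are bounded away from $\theta_0$.

Regard $L^2(\pi)$ as a real Hilbert space and let $d_\theta(x)=\psi(\cdot,x;\theta)-\psi(\cdot,x;\theta_0)$. Then
$$Q(\theta):=n\{\rho_n(\theta)-\rho_n(\theta_0)\}=V(\theta)-2N(\theta),$$
where
$$V(\theta)=\sum_t\|d_\theta(X_{t-1})\|^2,\qquad N(\theta)=\sum_t\big\langle e^{i(\cdot)^TX_t}-\psi(\cdot,X_{t-1};\theta_0),\,d_\theta(X_{t-1})\big\rangle.$$
Given the past, the $t$th term of $N$ is centered and lies in an interval of length $2\|d_\theta(X_{t-1})\|$. Hoeffding's lemma gives $E\exp(N/2-V/8)\le1$, that is,
$$E\exp\{V(\theta)/8-Q(\theta)/4\}\le1.\tag{A.6}$$

We claim that for some $c>0$, with probability tending to one,
$$V(\theta)\ge cn|\theta-\theta_0|^2\qquad\text{for all }\theta\in\Theta_n\cap K_{j_0}.\tag{A.7}$$
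Let $F_\theta=\min(1,\|d_\theta\|^2/|\theta-\theta_0|^2)$. By C3, $EF_\theta(X_0)$ is continuous and positive for $\theta\ne\theta_0$. Suppose that $\theta\to\theta_0$ with $(\theta-\theta_0)/|\theta-\theta_0|\to v$. By (A.2), $d_\theta(X_0)/|\theta-\theta_0|$ converges in mean square to $E(e^{i(\cdot)^TX_1}v^Ts_{\theta_0}\mid X_0)$. This limit is nonzero, because $v^TIv>0$ and the Fourier transform is injective. Hence $EF_\theta(X_0)$ is bounded away from zero on $K_{j_0}\setminus\{\theta_0\}$.

Put $\bar q_n(x)=n^{-1}\sum_tq_{\theta_0}(X_{t-1},x)$. Azuma's inequality gives $n^{-1}\sum_tF_\theta(X_t)-\int F_\theta\bar q_n\,d\nu=o_p(1)$, uniformly over the $O(n^{p/2})$ grid points in $K_{j_0}$. The ergodic theorem, Fubini's theorem and Scheffé's lemma give $\bar q_n\to f_{\theta_0}$ in $L^1(\nu)$ almost surely. This proves (A.7).

By (A.2), $EN(\theta_n^0)^2\le EV(\theta_n^0)=O(1)$. So $Q(\theta_n^0)\le A$ with probability close to one when $A$ is large. On this event, $\bar\theta_n=\theta$ forces $Q(\theta)\le A+n^{3/4}\{j_0-j(\theta)\}$. By (A.6), the probability that this inequality and (A.7) both hold is at most
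$$\exp\Big[\frac A4+\frac{n^{3/4}\{j_0-j(\theta)\}}4-\frac{cn|\theta-\theta_0|^2}8\,1\{j(\theta)\le j_0\}\Big].$$
The set $K_j$ contains $O((j\sqrt n)^p)$ grid points. So the sum of these bounds over $j(\theta)\ne j_0$ tends to zero. The sum over $j(\theta)=j_0$ and $|\theta-\theta_0|>B/\sqrt n$ tends to zero as $B\to\infty$, uniformly in $n$. ∎

### Proof of Theorem 1

Write $s_t(\theta)=s_\theta(X_{t-1},X_t)$. By (A.2), $D_n(x;\theta)=E_\theta\{\phi_n(X_1)s_1(\theta)^T\mid X_0=x\}$. Hence, given $X_0$, the vector $g_1(\theta)$ is the orthogonal projection of $s_1(\theta)$ on the span of $1$ and the entries of $\phi_n(X_1)$.

Fix a local sequence at $\theta_0$ and $\epsilon>0$. Choose an $R^p$-valued trigonometric polynomial $b(x,x')$ with $\|s_1(\theta_0)-b\|_{\theta_0}<\epsilon$. Move each of its frequencies in $x'$ to a nearest point of $U_n\cup-U_n$. By (2.1), the resulting polynomials $b_n$ converge to $b$ boundedly and pointwise. The projection property and (A.1) give
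$$\limsup_n\|s_1(\theta_n)-g_1(\theta_n)\|_{\theta_n}\le\lim_n\|s_1(\theta_n)-b_n\|_{\theta_n}<\epsilon.$$
As $\epsilon$ is arbitrary,
$$\|s_1(\theta_n)-g_1(\theta_n)\|_{\theta_n}\to0.\tag{A.8}$$

Let $\beta_t(\theta)=b(X_{t-1},X_t)-\int b(X_{t-1},x)q_\theta(X_{t-1},x)\,\nu(dx)$. Martingale differences are orthogonal, so (A.1) and (A.8) give
$$\limsup_n\Big\|n^{-1/2}\sum_t\{g_t(\theta_n)-\beta_t(\theta_n)\}\Big\|_{\theta_n}\le\epsilon,\qquad\Big\|\Delta_n^X-n^{-1/2}\sum_t\beta_t(\theta_0)\Big\|_{\theta_0}\le\epsilon.$$
By (A.2) and the ergodic theorem,
$$n^{-1/2}\sum_t\{\beta_t(\theta_0)-\beta_t(\theta_n)\}\xrightarrow{p}E(b\,s_{\theta_0}^T)h.$$
This limit is within $O(\epsilon)$ of $Ih$. Letting $\epsilon\to0$ and using contiguity, we obtain
$$n^{-1/2}\sum_tg_t(\theta_n)=\Delta_n^X-I\sqrt n(\theta_n-\theta_0)+o_p(1).\tag{A.9}$$
Comparing both $g_t(\theta_n)$ and $s_t(\theta_0)$ with $b(X_{t-1},X_t)$ gives in the same way
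$$n^{-1}\sum_t|g_t(\theta_n)-s_t(\theta_0)|^2=o_p(1).\tag{A.10}$$

By Lemma 1, both relations hold at $\bar\theta_n$. Then (A.10) gives $\hat I_n\xrightarrow{p}I$, and (A.9) gives the expansion of $\hat\theta_n$.

For $z_t=z_t(\theta_0+h/\sqrt n)$ we now have, uniformly for bounded $h$,
$$n^{-1/2}\sum z_t=\Delta_n^X-Ih+o_p(1),\qquad n^{-1}\sum z_tz_t^T=I+o_p(1),\qquad\max_t|z_t|=o_p(\sqrt n).$$
We finish as in Owen [25]. Uniformly for bounded $\lambda$,
$$2\sum_t\log(1+\lambda^Tz_t/\sqrt n)=2\lambda^T(\Delta_n^X-Ih)-\lambda^TI\lambda+o_p(1).$$
The left side is concave in $\lambda$. So, with probability tending to one, it has an interior maximizer of order $O_p(1)$. The first-order condition shows that $w_t=n^{-1}(1+\lambda^Tz_t/\sqrt n)^{-1}$ are the optimal EL weights. The maximum therefore equals $\ell_n$, which gives the stated expansion. ∎

### Proof of Theorem 2

The limit $J$ exists by Lemma A.2. Fix $\theta$ and consider the property
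$$\Delta_n^+\ \text{is within }o_p(1)\text{ of a }\mathcal Y_n\text{-measurable vector}.\tag{A.11}$$
If (A.11) holds, uniform integrability and truncation give $\|\Delta_n^+-E(\Delta_n^+\mid\mathcal Y_n)\|_\theta\to0$. Since $S_n=E\{s^0_\theta(X_0)+\sqrt n\,\Delta_n^+\mid\mathcal Y_n\}$, it follows that
$$\|\Delta_n^+-n^{-1/2}S_n\|_\theta\to0.\tag{A.12}$$
In particular $I_n/n\to J$. The last paragraph of the proof of Lemma A.2 then turns (A.3) into (3.1), with $J'=J$. It remains to establish (A.11) in each of the three cases.

Write $\Delta_n^+=F_n(X_0,Y_1,\dots,Y_n,X_{n+1})$ and $\Gamma_n=n^{-1/2}W_{1,n}$. The vector $\Gamma_n$ depends only on $X_1,\dots,X_n$. Apply (A.4) to $0<1<n<n+1$. Since $2A_1+A_{n-1}-A_{n+1}=o(n)$, we get
$$\|\Delta_n^+-\Gamma_n\|_\theta\to0.\tag{A.13}$$
Draw $X',X''$ from the stationary law, independently of each other and of the chain. Put
$$\Delta_n^*=F_n(X',Y_1,\dots,Y_n,X''),\qquad\omega(x,x')=q_\theta(x,x')/f_\theta(x').$$
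With respect to the law of $(X',X_1,\dots,X_n,X'')$, the law of $(X_0,\dots,X_{n+1})$ has density
$$\omega(x_0,x_1)\,\omega(x_n,x_{n+1}).\tag{A.14}$$

*Part (i).* Choose $M$ with $P\{\omega(X_0,X_1)>M\}\le1/4$. By (A.14),
$$P(|\Delta_n^*-\Gamma_n|\le\epsilon)\ge M^{-2}\{P(|\Delta_n^+-\Gamma_n|\le\epsilon)-1/2\}.$$
Together with (A.13), this gives, for every $\epsilon>0$,
$$\liminf_nP(|\Delta_n^*-\Delta_n^+|\le\epsilon)\ge c:=1/(2M^2).$$

Assume (3.1) and put $R_n=\Delta_n^+-\Delta_n$. Choose $M'$ with $P(|R_n|>M')\le c/2$ for all $n$. Let $R_n^*$ equal $\Delta_n^*-\Delta_n$ when this vector has norm at most $M'+1$, and zero otherwise. Every subsequence has a further subsequence along which $(R_n,R_n^*,\Delta_n)$ converges in law, say to $(R,R^*,\Delta)$. The portmanteau theorem gives $P(R=R^*)\ge c/2$.

The pair $(R_n^*,\Delta_n)$ is a function of the data and of the independent variables $X',X''$. Hence
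$$E\{(\Lambda_n^+-\Lambda_n)\,b(R_n^*,\Delta_n)\}\to0$$
for every bounded continuous $b$. Pass to the limit using (3.1), (A.3) and uniform integrability of the likelihood ratios. The result is
$$E(e^{h^TR}\mid R^*,\Delta)=e^{h^T(J-J')h/2}\qquad\text{for every }h.$$
So $R$ is centered Gaussian and independent of $R^*$. Since $P(R=R^*)>0$, its law has an atom. Therefore $R=0$ and $J'=J$. Thus $R_n=o_p(1)$, which gives (A.11) and, with (A.12), proves (i).

*Part (ii).* Let $a_n(\theta)$ be the conditional density of $X_0$ given $Y_1,\dots,Y_n$. Let $b_n(\theta)$ be the conditional density of $X_0$ given $X_{-n-1},Y_{-n},\dots,Y_{-1}$. Both are evaluated at $X_0$. We first show that they converge $P_\theta$-almost surely to limits in $(0,\infty)$.

By the Markov property, the two densities at a point $x$ are
$$E\{f_\theta(x)\omega(x,X_1)\mid\mathcal Y_n\}\quad\text{and}\quad E\{q_\theta(X_{-1},x)\mid X_t,\ t\le-n-1;\ Y_t,\ t\le-1\}.$$
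Under $\nu\otimes P_\theta$, these are a nonnegative martingale and a reversed martingale. So they converge almost everywhere to finite limits. The joint law of $X_0$ and the strict future is absolutely continuous with respect to the product of $\nu$ and the law of that future. The same holds for the strict past. Hence the convergence persists at $x=X_0$. The limits are positive because $P(a_n\le\epsilon)\le\epsilon$ and $P(b_n\le\epsilon)\le\epsilon$, as $\nu$ is a probability measure.

Define
$$d_{l,m}(\theta)=E_\theta\min\Big\{1,\ \Big|\log\frac{a_l(\theta)}{a_m(\theta)}\Big|+\Big|\log\frac{b_l(\theta)}{b_m(\theta)}\Big|\Big\}.$$
Finite-dimensional densities are $L^1$-continuous in $\theta$. So, for fixed $l$, the ratios $a_l(\theta')/a_l(\theta)$ and $b_l(\theta')/b_l(\theta)$ tend to one in $P_\theta$-probability as $\theta'\to\theta$. Hence $d_{l,m}$ is continuous, and the sets
$$B_{k,j}=\{\theta:\ d_{l,m}(\theta)\le1/j\ \text{for all }l,m\ge k\}$$
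are closed in $\Theta$. By the convergence just proved, $\bigcup_kB_{k,j}=\Theta$ for every $j$.

Let $\mathcal N$ consist of the points that belong to some $B_{k,j}$ without being a density point of it. By Lebesgue's density theorem, $\mathcal N$ is null. It lies in the union of the boundaries of the $B_{k,j}$, so it is also of the first category.

Fix $\theta\notin\mathcal N$ and $h\in R^p$. For each $j$ there is $k_j$ such that $\theta$ belongs to $B_{k_j,j}$ and is a density point of it. Hence
$$\operatorname{dist}(\theta+h/\sqrt n,\ B_{k_j,j})=o(n^{-1/2}).$$
Let $j=j_n\to\infty$ slowly enough, and write $k=k_{j_n}$. We can then arrange that $k\le n$ and choose $\theta_n\in B_{k,j}$ such that
$$\sqrt n(\theta_n-\theta)\to h,\qquad\frac{a_k(\theta_n)}{a_k(\theta)}\xrightarrow{p}1,\qquad\frac{b_k(\theta_n)}{b_k(\theta)}\xrightarrow{p}1.$$

Now write
$$\frac{a_n(\theta_n)}{a_n(\theta)}=\frac{a_n(\theta_n)}{a_k(\theta_n)}\cdot\frac{a_k(\theta_n)}{a_k(\theta)}\cdot\frac{a_k(\theta)}{a_n(\theta)}.$$
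The first factor tends to one under $P_{\theta_n}$ because $\theta_n\in B_{k,j}$. By contiguity, it does so under $P_\theta$. The second factor tends to one by construction, and the third because $\theta\in B_{k,j}$. The same argument applies to $b_n$, which depends on $n+2$ consecutive states.

The quotient $\Lambda_n^+(\theta_n)/\Lambda_n(\theta_n)$ is the product of $a_n(\theta_n)/a_n(\theta)$ and the shift by $n+1$ of $b_n(\theta_n)/b_n(\theta)$. It therefore tends to one in probability. By (A.3),
$$h^T\Delta_n^+=\log\Lambda_n(\theta_n)+\tfrac12h^TJh+o_p(1).$$
Letting $h$ run through a basis gives (A.11).

*Part (iii).* If $\omega>0$ almost everywhere, the density (A.14) is bounded away from zero in probability under the law of $(X',X_1,\dots,X_n,X'')$. That law is thus contiguous to the law of $(X_0,\dots,X_{n+1})$. So (A.13) implies $E\min(1,|\Delta_n^*-\Gamma_n|)\to0$. By Fubini's theorem, there are non-random $x_n',x_n''$ with
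$$F_n(x_n',Y_1,\dots,Y_n,x_n'')-\Gamma_n=o_p(1).$$
Together with (A.13), this gives (A.11). ∎

### Proof of Lemma 2

Take $j_0$ and $\theta_n^0$ as in the proof of Lemma 1. By C5, $\operatorname{Var}\hat\varphi_n(\tau_k)=O(k/n)$ for $k\le\log n$. By Lemma A.1, $|\nabla\varphi(\tau_k;\theta)|^2\le\operatorname{tr}I_k(\theta)=O(k)$, uniformly near $\theta_0$. Hence $\rho_n(\theta_0)$ and $\rho_n(\theta_n^0)$ are $O_p(n^{-1/2})$.

A finite signed measure is determined by its Fourier transform at rational points. Since some $I_r(\theta_0)$ is nonsingular, the real and imaginary parts of finitely many gradients $\nabla\varphi(\tau_k;\theta_0)$ therefore span $R^p$. Use this near $\theta_0$, and use C4, continuity and compactness elsewhere. We obtain $k_0$ and $c>0$ such that
$$\sum_{k\le k_0}2^{-k}|\varphi(\tau_k;\theta)-\varphi(\tau_k;\theta_0)|\ge c|\theta-\theta_0|\qquad\text{on }K_{j_0}.$$

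By (2.3),
$$0\le\rho_n(\bar\theta_n)\le O_p(n^{-1/2})+n^{-1/4}\{j_0-j(\bar\theta_n)\}.$$
So $\bar\theta_n\in K_{j_0}$ with probability tending to one, and then
$$c|\bar\theta_n-\theta_0|\le\rho_n(\bar\theta_n)+\rho_n(\theta_0)\le O_p(n^{-1/2})+n^{-1/4}\{j_0-j(\bar\theta_n)\}.$$
This proves consistency. It follows that $j(\bar\theta_n)=j_0$ with probability tending to one, and the same inequality gives the rate. ∎

### Proof of Theorem 3

*Step 1: an upper bound.* We have $\dot M_n=\operatorname{Cov}_\theta(T_n,S_n)$. So $G_n(\theta)$ is the orthogonal projection of $n^{-1/2}S_n(\theta)$ on the span of the entries of $T_n-M_n$, and $J_n(\theta)$ is its covariance. Since $\mathcal Y_n\subset\mathcal G_{0,L\lceil n/L\rceil}$, subadditivity gives
$$nJ_n(\theta)\le I_n(\theta)\le\operatorname{Var}_\theta s^0_\theta+\lceil n/L\rceil A_L(\theta).$$
The matrices on the right are continuous in $\theta$. Letting $n\to\infty$ and then $L\to\infty$, we get
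$$\limsup_nv^TJ_n(\theta_n)v\le v^TJv\qquad\text{for all }v\text{, whenever }\theta_n\to\theta_0.\tag{A.15}$$

*Step 2: additive statistics.* For a bounded real function $b$ of $r$ consecutive observations, put $b^{(t)}=b(Y_{t+1},\dots,Y_{t+r})$ and
$$Z_n(b;\theta)=n^{-1/2}\sum_{t=0}^{n-r}(b^{(t)}-E_\theta b).$$
Also put
$$\sigma^2(b)=\sum_{t\in Z}\operatorname{Cov}_{\theta_0}(b^{(0)},b^{(t)}),\qquad c(b)=\nabla E_\theta b\,\big|_{\theta_0}.$$
By stationarity, the covariance of $Z_n(b;\theta)$ with $n^{-1/2}S_n(\theta)$ is $n^{-1}(n-r+1)\nabla E_\theta b$.

Let $r$ be fixed, $\theta_n\to\theta_0$, and $b_n\to b$ boundedly in probability. By C5 and dominated convergence, and by (A.1),
$$\|Z_n(b_n;\theta_n)\|_{\theta_n}^2\to\sigma^2(b),\qquad\nabla E_\theta b_n\big|_{\theta_n}\to c(b).\tag{A.16}$$
In the same way, $\sigma^2(b_n)\to\sigma^2(b)$ and $c(b_n)\to c(b)$.

By the proof of Theorem 2(i), (A.12) holds at $\theta_0$. Thus, for fixed $v\in R^p$,
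$$\lim_n\|Z_n(b_n;\theta_0)-v^T\Delta_n^+\|_{\theta_0}^2=\mathcal E(b):=\sigma^2(b)-2v^Tc(b)+v^TJv.\tag{A.17}$$
The Cauchy–Schwarz inequality also gives $|v^Tc(b)|^2\le\sigma^2(b)\,v^TJv$. So $Jv=0$ would imply $v^TS_r(\theta_0)=0$ for all $r$. By C4, $J$ is nonsingular.

*Step 3: $\mathcal E(b)$ can be made arbitrarily small.* All norms in this step are taken under $\theta_0$. Fix $\epsilon>0$. Truncate $v^TW_{0,L}$, take its conditional expectation given $\mathcal Y_{L-1}$, and center the result. By (A.12) and uniform integrability, this produces for all large $L$ a centered function $b$ of $L-1$ observations with
$$|b|\le K\sqrt L,\qquad\|b^{(0)}-v^TW_{0,L}\|\le\epsilon\sqrt L.$$
Here $K$ does not depend on $L$. Fix $L$ so large that also
$$8K^2\sum_{k\ge1}\alpha(kL)\le\epsilon^2,\qquad|v|^2\operatorname{tr}(A_L/L-J)\le\epsilon^2.$$

Put $e_t=b^{(t)}-v^TW_{t,t+L}$ and $\gamma_t=E(e_t\mid X_t)=E(b^{(t)}\mid X_t)$. Then $\gamma_t$ is centered, $|\gamma_t|\le K\sqrt L$ and $\|\gamma_t\|\le\epsilon\sqrt L$. Consider the $N\le(n+1)/L$ indices $0\le t\le n+1-L$ in one residue class modulo $L$. Along them, the $e_t-\gamma_t$ are martingale differences, so
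$$\Big\|\sum(e_t-\gamma_t)\Big\|^2\le NL\epsilon^2.$$
The covariance inequality gives
$$\Big\|\sum\gamma_t\Big\|^2\le N\Big\{\epsilon^2L+8K^2L\sum_{k\ge1}\alpha(kL)\Big\}\le2NL\epsilon^2.$$
With (A.5), we obtain $\limsup_n\|n^{-1/2}\sum b^{(t)}-v^T\Delta_n^+\|\le4\epsilon$ for each residue class. Averaging over the $L$ classes gives $\mathcal E(b/L)\le16\epsilon^2$.

Every bounded measurable function is a limit in probability of uniformly bounded trigonometric polynomials. This follows from Lusin's theorem, periodic extension and the Weierstrass theorem. By Step 2, $\mathcal E$ is continuous under such limits. Hence the infimum of $\mathcal E$ over trigonometric polynomials of all lengths is zero.

*Step 4: conclusion.* Fix a local sequence at $\theta_0$ and a trigonometric polynomial $b$ with $\mathcal E(b)\le\epsilon^2$. By (A.17),
$$|\sigma(b)-(v^TJv)^{1/2}|\le\epsilon,\qquad|c(b)-Jv|\le\epsilon(\operatorname{tr}J)^{1/2}.\tag{A.18}$$
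Use (3.2) to move the frequencies of $b$ into $\mathcal T_n\cup-\mathcal T_n$. This gives polynomials $b_n\to b$ boundedly and pointwise, and $Z_n(b_n;\theta_n)$ lies in the span described in Step 1. Its covariance with $G_n(\theta_n)$ therefore equals its covariance with $n^{-1/2}S_n(\theta_n)$. By (A.15) and (A.16),
$$\limsup_n\|Z_n(b_n;\theta_n)-v^TG_n(\theta_n)\|_{\theta_n}^2\le\mathcal E(b)\le\epsilon^2.\tag{A.19}$$
The mean value theorem and (A.16) also give
$$Z_n(b_n;\theta_0)-Z_n(b_n;\theta_n)\to c(b)^Th.\tag{A.20}$$

Combine (A.16)–(A.20), let $\epsilon\to0$, and use contiguity. Since $v$ is arbitrary,
$$J_n(\theta_n)\to J,\qquad G_n(\theta_n)=\Delta_n^+-J\sqrt n(\theta_n-\theta_0)+o_p(1).$$
By Lemma 2, both relations hold in probability at $\bar\theta_n$. Hence $\sqrt n(\tilde\theta_n-\theta_0)=J^{-1}\Delta_n^++o_p(1)$. Lemma A.2 and (A.12) finish the proof. ∎
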